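\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\ld}{\underline d}
\newcommand{\ud}{\overline d}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title[Sensitivity via finite partitions]{Sensitivity via finite partitions without
ergodicity or an invariant measure, with optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jian Li proved that an ergodic probability-preserving transformation has an
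$n$-sensitive finite partition if and only if its maximal pattern entropy is at least
$\log n$. This was later extended to ergodic probability-preserving actions of amenable
groups. We characterize $n$-sensitivity for all nonsingular actions of countable amenable
groups and for all probability-preserving actions of arbitrary countable groups, ergodic
or not. We show that it is equivalent to the separation of almost every $n$-tuple. For
every system we compute the best separation density that $r$-set partitions achieve on
non-negligible sets of tuples. For ergodic nonsingular transformations the separation
times can be made syndetic. For random walk averages, the nonsingular form of Li's theorem
holds exactly when the walk is Liouville.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Let a countably infinite group $G$ act on a standard probability space $(X,\mu)$. The
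action is always \emph{nonsingular}, that is, it preserves null sets. It is \emph{p.m.p.}
if it preserves $\mu$. We write $\I$ for the $\sigma$-algebra of invariant sets, $\mu_B$
for $\mu$ conditioned on $B$, and $[r]=\{1,\dots,r\}$. A finite partition is a measurable
map $\xi:X\to[r]$, with cells $P_a=\xi^{-1}(a)$.

Fix a sequence $(\lambda_N)$ of probability measures on $G$ that is \emph{pointwise
ergodic}: for every p.m.p.\ action and every bounded measurable $f$,
\[
 \sum_g\lambda_N(g)f(gx)\longrightarrow \E(f\mid\I)(x)\quad\text{a.e.}
\]
The basic case is $G=\Z$ with $\lambda_N$ uniform on $\{0,\dots,N-1\}$. For amenable $G$
one can take uniform measures on a tempered F\o lner sequence \cite{Lin}. On any $G$ one
can take random walk averages (Section~\ref{s:sharp}). For $S\subset G$ let $\ld(S)$,
$\ud(S)$ and $d(S)$ be the lower limit, the upper limit and the limit of $\lambda_N(S)$.

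For $n\ge2$ and $\x=(x_1,\dots,x_n)\in X^n$ put
\[
 S_\xi(\x)=\{g\in G:\ \xi(gx_1),\dots,\xi(gx_n)\text{ are pairwise distinct}\}.
\]
Following Li \cite{Li}, we call $\xi$ \emph{$n$-sensitive} if
\begin{equation}\label{e:Li}
 \inf_{\mu(A)>0}\ \sup_{\x\in A^n}\ld(S_\xi(\x))>0,
\end{equation}
and \emph{weakly $n$-sensitive} if this holds with $\ud$ in place of $\ld$. The action is
(weakly) $n$-sensitive if some finite partition is. The number in \eqref{e:Li} lies between
\begin{equation}\label{e:const}
 \delta_n(\xi)=\inf_{\mu(A)>0}\ \esssup_{\x\in A^n}\ld(S_\xi(\x))
 \quad\text{and}\quad
 \Delta_n(\xi)=\inf_{\mu(A)>0}\ \sup_{\x\in A^n}\ud(S_\xi(\x)),
\end{equation}
where the essential supremum refers to $\mu^n$. The \emph{maximal pattern entropy} is
\[
 h^*_\mu(G)=\sup_\xi h^*_\mu(\xi),\qquad
 h^*_\mu(\xi)=\lim_{k\to\infty}\frac1k\sup_{g_1,\dots,g_k\in G}
 H_\mu\Big(\bigvee_{i=1}^kg_i^{-1}\xi\Big).
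\]
It was introduced in \cite{HY}; see \cite{LYZ} for nonsingular actions.

\subsection{Previous results}
Li's theorem \cite{Li} states that, for an ergodic p.m.p.\ action of $\Z$ and every $n\ge2$,
\begin{equation}\label{e:star}
 \text{the action is $n$-sensitive}\iff h^*_\mu(G)\ge\log n. \tag{$*$}
\end{equation}
When $h^*_\mu(G)=\log n$, his proof gives the constant $1/(2n^n)$ in \eqref{e:Li}. For
$n=2$ he also shows that almost every pair is separated. A metric form of the case $n=2$
is due to Garc\'ia-Ramos \cite{GR}.

Local versions identify mean sensitive tuples with sequence entropy tuples. For ergodic
measures they were proved by Garc\'ia-Ramos and Mu\~noz-L\'opez \cite{GM} (pairs, abelian
groups) and by Li, Liu, Tu and Yu \cite{LLTY} (tuples, $\Z$). The latter authors also
showed that the identification fails without ergodicity. The most general result I know
is that of Liu, Xu and Zhang \cite{LXZ}, for \emph{ergodic p.m.p.\ actions of amenable
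groups} along tempered F\o lner sequences. Combined with \cite{LWX}, it gives the
upper-density form of \eqref{e:star} for those actions.

Without ergodicity, Li, Yu and Zhong \cite{LYZ} characterize the partitions of zero
maximal pattern entropy. They use precompactness in general, and mean equicontinuity for
p.m.p.\ actions of amenable groups. Topological and relative analogues are studied in
\cite{Liu,Ou}.

\subsection{New results}
Split $X$ into invariant sets $X=X_+\sqcup X_{\rm at}\sqcup X_0$ as follows. The set $X_+$
is the largest invariant set, modulo null sets, on which $\mu$ is equivalent to an
invariant probability measure $\nu$. The set $X_{\rm at}$ consists of the atoms of $\mu$
outside $X_+$. So $X_0$ is nonatomic and carries no absolutely continuous invariant
probability measure.

Define the \emph{multiplicity} $m:X\to\N\cup\{\infty\}$ by $m=1$ on $X_{\rm at}$ and
$m=\infty$ on $X_0$. On $X_+$ let $m(x)$ be the number of points in the fibre through $x$
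over the Kronecker factor (see Section~\ref{s:pre}). The function $m$ is invariant.

If $\mu(X_0)>0$ we impose two conditions.
\begin{itemize}
\item[(H1)] $\|h\lambda_N-\lambda_N\|_1\to0$ for every $h\in G$, where
$(h\lambda)(S)=\lambda(h^{-1}S)$.
\item[(H2)] Either the action on $X_0$ is essentially free, or the sequence
$\check\lambda_N(g)=\lambda_N(g^{-1})$ is also pointwise ergodic.
\end{itemize}
We say that \emph{(H) holds} if $\mu(X_0)=0$ or both conditions hold. Thus (H) holds for
\begin{itemize}
\item every p.m.p.\ action of any $G$;
\item every nonsingular action of an abelian group, along any tempered F\o lner sequence,
and so for every nonsingular automorphism with Li's original definition;
\item every nonsingular action of an amenable group, along any symmetric tempered
F\o lner sequence. Every countable amenable group has such a sequence.
\end{itemize}

\begin{theorem}\label{t:main}
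Every nonsingular action satisfies $h^*_\mu(G)=\int\log m\,d\mu$. If (H) holds and
$n\ge2$, the following are equivalent.
\begin{enumerate}
\item The action is $n$-sensitive.
\item The action is weakly $n$-sensitive.
\item There are a finite partition $\xi$ and $\delta>0$ such that
$\ld(S_\xi(\x))\ge\delta$ for $\mu^n$-almost every $\x\in X^n$.
\item $m\ge n$ almost everywhere.
\item $h^*_{\mu_B}(G)\ge\log n$ for every invariant set $B$ of positive measure.
\end{enumerate}
The equivalence of (2), (4) and (5) does not need (H2).
\end{theorem}

In particular, under (H), \eqref{e:star} holds verbatim for ergodic \emph{nonsingular}
actions. It follows that failure of sensitivity produces an invariant measure. Suppose an
ergodic nonsingular automorphism of a nonatomic space is not $n$-sensitive. Then it
preserves an equivalent probability measure and is an at most $(n-1)$-point extension of a
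compact group rotation.

The non-ergodic case cannot be read off from the ergodic components. The map
$(x,y)\mapsto(x,y+x)$ of the $2$-torus has $m=\infty$, so it is $n$-sensitive for all $n$.
Its ergodic components are rotations, and none of them is sensitive. Nor can (5) be
reduced to $B=X$: the disjoint union of a rotation and a Bernoulli shift has
$h^*_\mu(G)=\infty$ and is not $2$-sensitive.

To state the optimal constants, put
\[
 \Phi_n(p)=\sum_{a_1,\dots,a_n\text{ distinct}}p_{a_1}\cdots p_{a_n}
\]
for a probability vector $p=(p_1,\dots,p_r)$. For $l\in\N$ let $b(l,r)$ be the
nonincreasing probability vector with $r$ entries, each equal to $\lceil l/r\rceil/l$ or
$\lfloor l/r\rfloor/l$. Let $b(\infty,r)=(1/r,\dots,1/r)$. Put
$\tau_n(l,r)=\Phi_n(b(l,r))$. For example,
\[
 \tau_n(l,r)=\frac{l(l-1)\cdots(l-n+1)}{l^n}\quad(l\le r),\qquad
 \tau_n(\infty,r)=\frac{r(r-1)\cdots(r-n+1)}{r^n}.
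\]

\begin{theorem}\label{t:const}
Assume (H). For each $r$ there is a partition $\xi_r:X\to[r]$ such that, for all $n\ge1$,
all $a\in[r]^n$ and almost all $\x\in X_+^n\cup X_0^n$,
\begin{equation}\label{e:equi}
 d\{g:\xi_r(gx_i)=a_i\text{ for all }i\}=\prod_{i=1}^n b_{a_i}(m(x_i),r).
\end{equation}
This partition is optimal for all $n\ge2$ simultaneously:
\begin{equation}\label{e:opt}
 \max_{\xi:X\to[r]}\delta_n(\xi)=\delta_n(\xi_r)=\essinf_{x\in X}\tau_n(m(x),r).
\end{equation}
\end{theorem}

In Li's setting with $h^*_\mu(G)=\log n$, this replaces ``some tuple in each set, with
density at least $1/(2n^n)$'' by ``almost every tuple, with density exactly $n!/n^n$''.
For a particular system, a null set of exceptional tuples may do better than
\eqref{e:opt}. Example~\ref{x:sharp} gives, for each finite $m\ge2$, an ergodic action of
an amenable group where they do not.

For p.m.p.\ actions we can also say which partitions are sensitive, and we can treat any
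pattern. For $R\subset[r]^n$ define $\delta_R(\xi)$ and $\Delta_R(\xi)$ as in
\eqref{e:const}, using the set $S_{\xi,R}(\x)=\{g:(\xi(gx_i))_{i\le n}\in R\}$. Let $\K$
be the Kronecker $\sigma$-algebra.

\begin{theorem}\label{t:local}
Let the action be p.m.p. For $\xi:X\to[r]$ and $R\subset[r]^n$ put
$p_s=\E(\one_{P_s}\mid\K)$ and
$\phi=\E\big(\sum_{a\in R}p_{a_1}\cdots p_{a_n}\mid\I\big)$. Then
\[
 \delta_R(\xi)=\essinf\phi,\qquad
 \delta_R(\xi)\le\Delta_R(\xi)\le|R|^{1-1/n}\,\delta_R(\xi)^{1/n}.
\]
In particular, $\xi$ is $n$-sensitive if and only if it is weakly $n$-sensitive, and this
holds if and only if $\essinf\E(\Phi_n(p)\mid\I)>0$.
\end{theorem}

For a continuous action on a compact metric space, apply this to the partition generated
by open sets $U_1,\dots,U_n$. It shows that a non-diagonal tuple is $\mu$-mean sensitive
in the sense of \cite{LXZ} if and only if
\[
 \essinf\E\Big(\prod_{i}\E(\one_{U_i}\mid\K)\Bigm|\I\Big)>0
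\]
for all open neighbourhoods $U_i$ of its entries. For ergodic $\mu$ this is the known
description of sequence entropy tuples (see \cite{HMY,LXZ}). So we recover the
identification proved in \cite{GM,LLTY,LXZ}, and we obtain its non-ergodic replacement.

For a single transformation the density can be made uniform. The \emph{lower Banach
density} of $S\subset\Z$ is $\lim_{L}\min_{s\in\Z}|S\cap[s,s+L)|/L$. It is positive
exactly when $S$ is syndetic.

\begin{theorem}\label{t:banach}
Let $T$ be an ergodic nonsingular automorphism of multiplicity $m$. Let
$2\le n\le\min(m,r)$ and $\varepsilon>0$. Then there is $\xi:X\to[r]$ such that every set
of positive measure contains points $x_1,\dots,x_n$ for which $S_\xi(\x)$ has lower Banach
density at least $\tau_n(m,r)-\varepsilon$. Consequently \eqref{e:star} holds along every
F\o lner sequence in $\Z$, pointwise ergodic or not.
\end{theorem}

Finally, amenability is exactly what the nonsingular statement needs.

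\begin{theorem}\label{t:amen}
Let $\kappa$ be a symmetric probability measure whose support generates $G$, and let
$\lambda_N=\frac1N\sum_{k=1}^N\kappa^{*k}$. Then \eqref{e:star} holds for all ergodic
p.m.p.\ actions. It holds for all ergodic nonsingular actions if and only if $\kappa$ is
Liouville, that is, all bounded $\kappa$-harmonic functions are constant. Hence $G$ is
amenable if and only if the latter statement holds for some such $\kappa$.
\end{theorem}

\subsection*{Sources of ideas}
The reduction of product averages to the Kronecker factor is classical, and it is used for
mean sensitivity in \cite{LXZ}. Lemma~\ref{l:equi} is a form of the known mean
equicontinuity of almost periodic functions; see \cite{GR,LYZ}. For p.m.p.\ actions the
entropy formula follows from the known identity $h^*_\mu(\xi)=H_\mu(\xi\mid\K)$
\cite{HMY,KL09,LWX}. Lemma~\ref{l:escape} is a form of the weakly wandering set theorem of
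Hajian--Kakutani and Hajian--It\^o \cite{HI}. The use of such sets to build finite
partitions goes back to Krengel \cite{Kre}. The main new construction is the random
colouring in Proposition~\ref{p:colour}.

\section{Preliminaries}\label{s:pre}

Every null set lies in an invariant null set, and we discard such sets freely. The
quantities in \eqref{e:Li} and \eqref{e:const} depend only on the measure class. We use
two standard facts; see \cite[Chapter~2]{KL} and \cite{Zi}.

\begin{itemize}
\item[(F1)] Let $U$ be a unitary representation of $G$ on a separable Hilbert space, with
no nonzero finite-dimensional invariant subspace. Then $U_{g_j}\to0$ weakly for some
sequence $(g_j)$. Moreover $U\otimes V$ has no nonzero invariant vector, for any unitary
representation $V$.
\item[(F2)] For a p.m.p.\ action, the closed span of the finite-dimensional invariant
subspaces of $L^2$ is the space of functions with precompact orbit. It equals $L^2(\K)$
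for an invariant $\sigma$-algebra $\K\supset\I$, the Kronecker $\sigma$-algebra.
\end{itemize}

Fact (F1) applies to $L^2(\K)^\perp$. Hence, for a p.m.p.\ action and bounded
$f_1,\dots,f_n$, the functions $\bigotimes_if_i$ and $\bigotimes_i\E(f_i\mid\K)$ have the
same projection onto the invariant functions on $X^n$. So for almost every $\x$,
\begin{equation}\label{e:char}
 \lim_N\sum_g\lambda_N(g)\prod_if_i(gx_i)
 =\lim_N\sum_g\lambda_N(g)\prod_i\E(f_i\mid\K)(gx_i).
\end{equation}

We now define $m$ on $X_+$ precisely. Disintegrate $\nu=\int\nu_x\,d\nu(x)$ over $\K$.
Since $\nu_{gx}=g_*\nu_x$, the function $w(x)=\nu_x(\{x\})$ is invariant, hence
$\K$-measurable. For almost every $x$ we therefore have $\nu_x(\{y\})=w(y)=w(x)$ for
$\nu_x$-almost every $y$. So $\nu_x$ is either nonatomic or uniform on $1/w(x)$ points.
Put $m=1/w$.

By Rokhlin's classification of measurable partitions \cite{Ro}, there are isomorphisms of
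measure spaces
\begin{equation}\label{e:rokhlin}
 X_+\cap\{m=l\}\cong Z_l\times[l]\quad(l<\infty),\qquad
 X_+\cap\{m=\infty\}\cong Z_\infty\times[0,1].
\end{equation}
Here the measures are products, the second factors are uniform, and $\K$ is generated by
the first coordinate.

A set lies in $\K$ exactly when its orbit is precompact in measure, so $\K$ does not depend
on $\nu$. Two choices of $\nu$ differ by an invariant density, so $m$ does not depend on
$\nu$ either. The multiplicity of the restriction of the action to an invariant set is the
restriction of $m$.

By \eqref{e:rokhlin}, for each $r$ there is a partition $\xi_r^+:X_+\to[r]$ with
\begin{equation}\label{e:bal}
 \E(\one_{\{\xi_r^+=a\}}\mid\K)(x)=b_a(m(x),r)\qquad(a\in[r]).
\end{equation}
The right side is an invariant function. Thus \eqref{e:char} shows that $\xi_r^+$
satisfies \eqref{e:equi} almost everywhere on $X_+^n$.

\begin{lemma}\label{l:turan}
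Among probability vectors with $r$ entries in $\frac1l\Z$ (with no restriction on the
entries if $l=\infty$), the maximum of $\Phi_n$ is $\tau_n(l,r)$.
\end{lemma}

\begin{proof}
If all entries but $p_a$ and $p_{a'}$ are fixed, then $\Phi_n(p)=u+vp_ap_{a'}$ for
constants $u$ and $v\ge0$. So if $p_a\ge p_{a'}+2/l$, moving mass $1/l$ from $a$ to $a'$
does not decrease $\Phi_n$. Finitely many such moves lead to a permutation of $b(l,r)$.
The case $l=\infty$ follows by continuity, letting $l\to\infty$ through multiples of $r$.
\end{proof}

\section{Measure-preserving actions: proof of Theorem~\ref{t:local}}

In this section $\mu$ is invariant. For bounded $f$ put
\[
 \rho_f(x,y)=\limsup_N\sum_g\lambda_N(g)\,|f(gx)-f(gy)|.
\]

\begin{lemma}\label{l:equi}
Let $f$ be bounded and $\K$-measurable, let $\mu(B)>0$ and let $\varepsilon>0$. There is
$A\subset B$ with $\mu(A)>0$ such that $\rho_f(x,y)\le\varepsilon$ for all $x,y\in A$.
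\end{lemma}

\begin{proof}
Choose a finite-dimensional invariant subspace $V$ and $h\in V$ with
$\|f-h\|_1<\varepsilon\mu(B)/3$. Let $e_1,\dots,e_k$ be an orthonormal basis of $V$. The
function $\sum_j|e_j|^2$ is invariant, and $h$ is bounded on each of its sublevel sets. So
the averages of $|f-h|$ converge almost everywhere to $\E(|f-h|\mid\I)$. By Markov's
inequality, the limit exists and is less than $\varepsilon/3$ on a set $B'\subset B$ of
positive measure.

Outside a null set we have $h(gx)=\sum_jc_j(g)e_j(x)$ for all $g$, where
$|c_j(g)|\le\|h\|_2$. Choose $A\subset B'$ of positive measure, avoiding this null set,
such that $\|h\|_2\sum_j|e_j(x)-e_j(y)|\le\varepsilon/3$ for $x,y\in A$. Then
$|h(gx)-h(gy)|\le\varepsilon/3$ for all $g$, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
For each $a\in R$ choose a $\K$-measurable partition $Q^a_1,\dots,Q^a_n$ of $X$ such that
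$p_{a_i}=\min_jp_{a_j}$ on $Q^a_i$. Put $u^a_i=\E(\one_{Q^a_i\cap P_{a_i}}\mid\I)$. Since
$\I\subset\K$, Jensen's inequality gives
\[
 \sum_iu_i^a=\E\big(\min_jp_{a_j}\mid\I\big)\le\E(p_{a_1}\cdots p_{a_n}\mid\I)^{1/n}.
\]
By H\"older's inequality,
\begin{equation}\label{e:holder}
 \sum_{a\in R}\sum_iu_i^a\le|R|^{1-1/n}\phi^{1/n}.
\end{equation}

Fix $B$ with $\mu(B)>0$ and fix $\varepsilon>0$. Apply Lemma~\ref{l:equi} finitely many
times and shrink the resulting set. This gives $A\subset B$ of positive measure such that:
\begin{itemize}
\item $\rho_f\le\varepsilon$ on $A\times A$ whenever $f$ is some $p_s$ or some
$\one_{Q_i^a}$;
\item each $u_i^a$ varies by at most $\varepsilon$ on $A$;
\item at every point of $A$, inequality \eqref{e:holder} holds, the averages of
$\one_{Q^a_i\cap P_{a_i}}$ converge to $u_i^a$, and the averages of
$\sum_{a\in R}\prod_ip_{a_i}$ converge to $\phi$.
\end{itemize}

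By \eqref{e:char}, for almost every $\x$,
\[
 d(S_{\xi,R}(\x))=\lim_N\sum_g\lambda_N(g)\sum_{a\in R}\prod_ip_{a_i}(gx_i).
\]
If $\x\in A^n$, replacing each $x_i$ by $x_1$ changes the limit by at most
$n|R|\varepsilon$. Thus
\begin{equation}\label{e:typ}
 |d(S_{\xi,R}(\x))-\phi(x_1)|\le n|R|\varepsilon\qquad\text{for almost every }\x\in A^n.
\end{equation}

Now let $\x\in A^n$ be arbitrary. Suppose that $(\xi(gx_j))_j=a\in R$, and let $i$ be the
index with $gx_1\in Q_i^a$. Then either $gx_i\in Q_i^a\cap P_{a_i}$ or
$\one_{Q_i^a}(gx_i)\ne\one_{Q_i^a}(gx_1)$. Summing over $a$ and $i$, we get for
\emph{every} $\x\in A^n$
\begin{equation}\label{e:all}
 \ud(S_{\xi,R}(\x))\le\sum_{a\in R}\sum_i\big(u_i^a(x_i)+\varepsilon\big)
 \le|R|^{1-1/n}\phi(x_1)^{1/n}+2n|R|\varepsilon.
\end{equation}

Since $B$ and $\varepsilon$ are arbitrary, \eqref{e:typ} gives
$\delta_R(\xi)\ge\essinf\phi$. Now take $B=\{\phi<\essinf\phi+\varepsilon\}$ and let
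$\varepsilon\to0$. Then \eqref{e:typ} gives the reverse inequality, and \eqref{e:all}
gives the upper bound for $\Delta_R(\xi)$. The inequality $\delta_R\le\Delta_R$ is
trivial. For the last assertion, let $R$ be the set of words with distinct letters.
\end{proof}

\section{Actions without an invariant measure}\label{s:null}

In this section $X=X_0$. So $\mu$ is nonatomic and there is no absolutely continuous
invariant probability measure.

\begin{lemma}\label{l:escape}
There are $g_j\in G$ and pairwise disjoint sets $B_j$, $j\ge1$, with
$\mu(g_j^{-1}B_j)>1-2^{-j}$.
\end{lemma}

\begin{proof}
Let $w_g=d(g_*\mu)/d\mu$, and consider the unitary representation
$U_gf=\sqrt{w_g}\,f\circ g^{-1}$ on $L^2(\mu)$. If $e_1,\dots,e_k$ were an orthonormal
basis of a nonzero invariant subspace, then $\frac1k\sum_i|e_i|^2\,d\mu$ would be an
invariant probability measure. So (F1) gives $g_j$ with
\[
 \eta_j:=\langle U_{g_j}1,1\rangle=\int\sqrt{w_{g_j}}\,d\mu\to0.
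\]
The sets $E_j=\{w_{g_j}>1\}$ satisfy $\mu(E_j)\le\eta_j$ and
$\mu(g_j^{-1}E_j^c)=\int_{E_j^c}w_{g_j}\,d\mu\le\eta_j$. Each measure $(g_j)_*\mu$ is
absolutely continuous. So, after passing to a subsequence, we may assume that
\[
 \mu(g_j^{-1}E_j^c)<2^{-j-1}\quad\text{and}\quad\mu(g_j^{-1}E_k)<2^{-k-1}\quad(k>j).
\]
Take $B_j=E_j\setminus\bigcup_{k>j}E_k$.
\end{proof}

Put $C_k=\bigcap_{j\ge k}g_j^{-1}B_j$. These sets increase to a conull set. After
discarding an invariant null set we have $X=\bigcup_kC_k$. The sets $g_jC_k$, $j\ge k$,
are pairwise disjoint. In particular every orbit is infinite.

For any $x$, the set $E=\{g:gx\in C_k\}$ has pairwise disjoint translates $g_jE$,
$j\ge k$. Hence, for every $L$,
\[
 L\,\lambda_N(E)\le1+\sum_{j=k}^{k+L-1}\|g_j^{-1}\lambda_N-\lambda_N\|_1 .
\]
So (H1) implies that
\begin{equation}\label{e:zero}
 \lim_{N\to\infty}\ \sup_{x\in X}\ \lambda_N\{g:gx\in C_k\}=0\qquad\text{for every }k.
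\end{equation}

There is no ergodic theorem for these averages on $X^n$. We shall instead build a random
partition whose names agree, outside a set of density zero, with those of a Bernoulli
shift.

\begin{prop}\label{p:colour}
Assume (H1) and let $r\in\N$. There is a partition $\xi_r^0:X\to[r]$ such that
$\ud(S_{\xi_r^0}(\x))\ge\tau_n(\infty,r)$ for all $n\ge2$ and almost all $\x\in X^n$. If
(H2) also holds, it can be chosen so that, for all $n\ge1$, all $a\in[r]^n$ and almost all
$\x$,
\[
 d\{g:\xi_r^0(gx_i)=a_i\text{ for all }i\}=r^{-n}.
\]
\end{prop}

\begin{proof}
The case $n=1$ follows from the case $n=2$, so we consider $n\ge2$.

\emph{Step 1: a countable partition.} By \eqref{e:zero}, choose $N_1<N_2<\cdots$ such that
\[
 \lambda_N\{g:gx\in C_k\}\le1/k\qquad\text{for all }x\text{ and all }N\ge N_k.
\]
Choose finite sets $K_1\subset K_2\subset\cdots\subset G$ such that
$\lambda_N(K_k)\ge1-1/k$ for all $N<N_k$.

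Next choose finite partitions $\alpha_k$ of $X$ such that
\begin{equation}\label{e:inj}
 \mu^2\{(x,y):\alpha_k\text{ is not injective on the set }K_kx\cup K_ky\}<2^{-k}.
\end{equation}
This is possible because a refining sequence of finite partitions that separates points
is eventually injective on each finite set. Put
\[
 \lev(x)=\min\{k:x\in C_k\},\qquad\beta(x)=\big(\lev(x),\,\alpha_{\lev(x)}(x)\big).
\]
The map $\beta$ takes countably many values. Let $c$ assign independent uniform colours in
$[r]$ to these values, and put $\xi^c=c\circ\beta$.

\emph{Step 2: $\beta$ is injective along most of a typical tuple of orbits.} Since $\mu$ is
nonatomic, for almost every $\x\in X^n$ the orbits $Gx_1,\dots,Gx_n$ are pairwise disjoint.
By \eqref{e:inj} and the Borel--Cantelli lemma, for almost every $\x$ there is also $k_0$
such that $\alpha_k$ is injective on $\bigcup_iK_kx_i$ for all $k\ge k_0$. Fix such an
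$\x$. If the action is essentially free, assume also that each $x_i$ has trivial
stabilizer. Then $\beta$ is injective on
\[
 Y=\bigcup_{k\ge k_0}\Big\{y\in\bigcup_iK_kx_i:\ \lev(y)=k\Big\}.
\]
Let $k\ge k_0$ and $N_k\le N<N_{k+1}$. If $g\in K_{k+1}$ and $gx_i\notin C_k$, then
$\lev(gx_i)\ge k+1$, and so $gx_i\in Y$. Hence $\lambda_N\{g:gx_i\notin Y\}\le2/k$.
Therefore
\begin{equation}\label{e:Y}
 d\{g:gx_i\in Y\text{ for all }i\}=1.
\end{equation}

\emph{Step 3: comparison with a Bernoulli shift.} The colours $\xi^c(y)$, $y\in Y$, are
independent and uniform. Let $O=\bigcup_iGx_i$. Using fresh independent colours on
$O\setminus Y$, extend them to an independent uniform family $\omega\in[r]^O$. By
\eqref{e:Y}, the densities in the statement are the same for $\xi^c$ and for $\omega$. We
check that $\omega$ almost surely has the required densities.

By \eqref{e:zero}, each set $\{g:gx_i=y\}$ has density zero. So $\ud(S_\omega(\x))$ does
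not change when finitely many values of $\omega$ are changed. By Kolmogorov's zero--one
law it is almost surely constant. For every $N$, the expectation of
$\lambda_N(S_\omega(\x))$ is $\tau_n(\infty,r)$. By the reverse Fatou lemma the constant
is at least $\tau_n(\infty,r)$.

Suppose that the action is essentially free. Then the vectors
$v_g=(\omega(gx_i))_{i\le n}$, $g\in G$, are independent and uniform in $[r]^n$. Apply the
pointwise ergodic property to the Bernoulli shift $(gv)_h=v_{hg}$ and the indicator of
$\{v_e=a\}$. This gives $d\{g:v_g=a\}=r^{-n}$ almost surely.

Suppose instead that $(\check\lambda_N)$ is pointwise ergodic. Let $G$ act on $[r]^O$ by
$(g\omega)(y)=\omega(g^{-1}y)$. All orbits in $O$ are infinite, so by Neumann's lemma every
finite subset of $O$ can be moved off itself. Hence this p.m.p.\ action is ergodic. Let
$F$ be the indicator of $\{\omega:\omega(x_i)=a_i\text{ for all }i\}$. Then almost surely
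\[
 \lambda_N\{g:\omega(gx_i)=a_i\text{ for all }i\}
 =\sum_g\check\lambda_N(g)F(g\omega)\longrightarrow r^{-n}.
\]

\emph{Step 4.} We have shown that, for almost every $\x$, almost every $c$ has the
required properties. These properties are jointly measurable in $(c,\x)$. By Fubini's
theorem, almost every $c$ has them for all $n$ and almost every $\x$. Take
$\xi_r^0=\xi^c$ for such a $c$.
\end{proof}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:const}}

We return to a general nonsingular action.

\subsection{The entropy formula}
Let $H(q)$ be the entropy of a probability vector $q$. We first show that
\begin{equation}\label{e:ent}
 \one_{P_a}\circ g_j\to q_a\text{ weakly in }L^2(\mu)\text{ for all }a
 \quad\Longrightarrow\quad h^*_\mu(\xi)\ge\int H(q)\,d\mu.
\end{equation}
Indeed, for any finite partition $\eta$, concavity of $H$ gives
\[
 \lim_jH_\mu(g_j^{-1}\xi\mid\eta)
 =\sum_{B\in\eta}\mu(B)\,H\Big(\int q\,d\mu_B\Big)\ge\int H(q)\,d\mu.
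\]
Choose translates of $\xi$ one at a time, taking $\eta$ to be the join of those already
chosen. The chain rule then gives \eqref{e:ent}. Note that the weak limits $q_a$ always
exist along a subsequence.

\emph{The case $\mu(X_0)>0$.} Take $g_j$ and $B_j$ from Lemma~\ref{l:escape} for
$(X_0,\mu_{X_0})$. Since this space is nonatomic, it carries independent uniform random
variables $\gamma_j:X_0\to[r]$. Put $\xi=\gamma_j\circ g_j^{-1}$ on $B_j$, and $\xi=1$
outside $\bigcup_jB_j$. Then $\xi\circ g_j=\gamma_j$ on $g_j^{-1}B_j$. So any weak limit
$q$ equals $(1/r,\dots,1/r)$ on $X_0$. By \eqref{e:ent}, $h^*_\mu(G)\ge\mu(X_0)\log r$ for
all $r$. Thus $h^*_\mu(G)=\infty=\int\log m\,d\mu$.

\emph{The case $\mu(X_0)=0$, lower bound.} By (F1) there are $g_j$ such that
$f\circ g_j\to0$ weakly for every $f\in L^2(\nu)$ orthogonal to $L^2(\K)$. For uniformly
bounded sequences, weak convergence depends only on the measure class. Extend $\xi_r^+$
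arbitrarily to $X$. By \eqref{e:bal}, any weak limit $q$ for this partition equals
$b(m,r)$ on $X_+$. Hence
\[
 h^*_\mu(G)\ge\int_{X_+}H(b(m,r))\,d\mu.
\]
As $r\to\infty$ the integrand tends to $\log m$. Also $\log m=0$ on $X_{\rm at}$. So
Fatou's lemma gives $h^*_\mu(G)\ge\int\log m\,d\mu$.

\emph{The case $\mu(X_0)=0$, upper bound.} We may assume that $m<\infty$ almost
everywhere. Then $X$ is a countable disjoint union of sets $Y_1,Y_2,\dots$ of positive
measure, each of which is a point of $X_{\rm at}$ or a set $X_+\cap\{m=l\}$. Let
$\xi:X\to[r]$. Conditioning on the finite partition generated by $Y_1,\dots,Y_M$ gives
\[
 h^*_\mu(\xi)\le\sum_{s\le M}\mu(Y_s)\,h^*_{\mu_{Y_s}}(\xi)
 +\mu\Big(\bigcup_{s>M}Y_s\Big)\log r.
\]
If $Y$ is a point, then $h^*_{\mu_Y}(\xi)=0$. Now let $Y=Z_l\times[l]$ as in
\eqref{e:rokhlin}. On $Y$ the partition $\xi$ is refined by $\eta\vee\zeta$, where
\[
 \eta(z,u)=(\xi(z,1),\dots,\xi(z,l)),\qquad\zeta(z,u)=u.
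\]
The finite partition $\eta$ is $\K$-measurable, so its orbit is precompact in
$\mu_Y$-measure. Hence for each $\varepsilon>0$ there is a finite partition $\theta$ with
$H_{\mu_Y}(g^{-1}\eta\mid\theta)<\varepsilon$ for all $g$. So any join of $k$ translates
of $\xi$ has $\mu_Y$-entropy at most $H_{\mu_Y}(\theta)+k\varepsilon+k\log l$. Thus
$h^*_{\mu_Y}(\xi)\le\log l$. Letting $M\to\infty$ gives
$h^*_\mu(\xi)\le\int\log m\,d\mu$. \qed

\subsection{A universal upper bound}
The next lemma uses no property of $(\lambda_N)$ or of the action.

\begin{lemma}\label{l:univ}
Every $\xi:X\to[r]$ satisfies $\delta_n(\xi)\le\tau_n(\infty,r)$.
\end{lemma}

\begin{proof}
Let $\mathcal P\subset L^2(\mu;\mathbb R^r)$ be the set of functions whose values are
probability vectors. In the weak topology it is compact and metrizable. We can choose
representatives so that $(q,x)\mapsto q(x)$ is jointly measurable. For instance, take the
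limit of the conditional expectations of $q$ along a refining, generating sequence of
finite partitions, and take a fixed probability vector where the limit does not exist.

Let $\Lambda_N$ be the image of $\lambda_N$ under the map
$g\mapsto(\one_{P_a}\circ g)_{a\in[r]}\in\mathcal P$. Let $\Lambda$ be a weak$^*$ limit
point of $(\Lambda_N)$, and put
\[
 D(\x)=\int_{\mathcal P}\ \sum_{a_1,\dots,a_n\text{ distinct}}\
 \prod_iq_{a_i}(x_i)\,d\Lambda(q).
\]
For a measurable rectangle $E=A_1\times\dots\times A_n$ we have
\[
 \int_E\lambda_N(S_\xi(\x))\,d\mu^n(\x)
 =\int_{\mathcal P}\ \sum_{a_1,\dots,a_n\text{ distinct}}\
 \prod_i\Big(\int_{A_i}q_{a_i}\,d\mu\Big)\,d\Lambda_N(q).
\]
The integrand on the right is continuous in $q$. By Fatou's lemma,
$\int_E\ld(S_\xi(\x))\,d\mu^n\le\int_ED\,d\mu^n$. Finite disjoint unions of rectangles are
dense in the measure algebra, so $\ld(S_\xi(\x))\le D(\x)$ almost everywhere.

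The map $x\mapsto(q\mapsto q(x))$ is measurable, with values in the separable space
$L^1(\Lambda;\mathbb R^r)$. So for each $\varepsilon>0$ there is a set $A$ of positive
measure such that $\int\|q(x)-q(y)\|_1\,d\Lambda(q)\le\varepsilon$ for all $x,y\in A$. For
$\x\in A^n$, Lemma~\ref{l:turan} now gives
\[
 D(\x)\le\int\Phi_n(q(x_1))\,d\Lambda(q)+n\varepsilon\le\tau_n(\infty,r)+n\varepsilon.
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:const}}
Let $\xi_r$ equal $\xi_r^+$ on $X_+$, $\xi_r^0$ on $X_0$, and $1$ on $X_{\rm at}$. Then
\eqref{e:equi} holds by Section~\ref{s:pre} and Proposition~\ref{p:colour}.

If $\mu(X_{\rm at})>0$, all terms of \eqref{e:opt} vanish: take $A$ to be a single atom,
and note that $\tau_n(1,r)=0$. So assume that $\mu(X_{\rm at})=0$.

Every set of positive measure has a subset of positive measure that lies in $X_+$ or in
$X_0$ and on which $m$ has a constant value $l$. By \eqref{e:equi}, almost every tuple in
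that subset is separated with density $\tau_n(l,r)$. Hence
$\delta_n(\xi_r)\ge\essinf\tau_n(m,r)$.

Conversely, let $\xi:X\to[r]$ and suppose that $\mu\{m=l\}>0$. We must show that
$\delta_n(\xi)\le\tau_n(l,r)$. For $l=\infty$ this is Lemma~\ref{l:univ}. For $l<\infty$,
apply Theorem~\ref{t:local} to the invariant set $\{m=l\}\subset X_+$. On this set the
entries of $p$ lie in $\frac1l\Z$, so $\Phi_n(p)\le\tau_n(l,r)$ by Lemma~\ref{l:turan}.
\qed

\subsection{The equivalences in Theorem~\ref{t:main}}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are trivial. For invariant $B$ the
entropy formula gives $h^*_{\mu_B}(G)=\int\log m\,d\mu_B$. Since $m$ is invariant, this
proves (4)$\Leftrightarrow$(5).

(2)$\Rightarrow$(4). A weakly $n$-sensitive action has no atoms. So if (4) fails, then
$B=\{m<n\}$ is an invariant subset of $X_+$ of positive measure. On $B$, for any $\xi$,
the vector $p$ has fewer than $n$ nonzero entries. Thus $\Phi_n(p)=0$ on $B$, and
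Theorem~\ref{t:local} gives $\Delta_n(\xi)=0$. This contradicts (2).

(4)$\Rightarrow$(3). Here $\mu(X_{\rm at})=0$. For $l\ge n$, every entry of $b(l,n)$ is at
least $1/(2n)$. Put $\gamma=(2n)^{-n}$ and choose $r$ with $n^2/r\le\gamma/2$. Let
$\xi=\xi_n^+$ on $X_+$ and $\xi=n+\xi_r^0$ on $X_0$, so that the two invariant sets use
disjoint colours.

Take a typical $\x\in X^n$ and apply \eqref{e:equi} on each of the two sets. The
coordinates of $\x$ in $X_+$ receive distinct colours on a set of times of density at
least $\gamma$. The coordinates in $X_0$ receive distinct colours on a set of density at
least $1-n^2/r$. Hence $\ld(S_\xi(\x))\ge\gamma/2$.

Finally we prove (4)$\Rightarrow$(2) without (H2). Use the same partition, with $\xi_r^0$
from the first assertion of Proposition~\ref{p:colour}. Almost every tuple in
$X_+^n\cup X_0^n$ is then separated with upper density at least $\gamma$. Every set of
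positive measure meets $X_+$ or $X_0$ in positive measure, so (2) follows. \qed

\section{Uniform density: proof of Theorem~\ref{t:banach}}

Since $T$ is ergodic and $m\ge2$, the measure is nonatomic, and $X=X_+$ or $X=X_0$. As in
\cite{Li}, we find the $n$ points on a single orbit.

\emph{The case $X=X_+$.} By the Jewett--Krieger theorem \cite{Kri}, we may assume that $T$
is a uniquely ergodic homeomorphism of a Cantor set, with invariant measure $\nu$. Choose a
clopen partition $\xi:X\to[r]$ with $\nu\{\xi\ne\xi_r^+\}<\varepsilon/(2n)$.

By \eqref{e:bal} and the Koopman--von Neumann theorem, there is a set $J\subset\N$ of
density one such that, for all measurable $E$ and all $a$,
\[
 \nu\big(E\cap T^{-t}\{\xi_r^+=a\}\big)\to b_a(m,r)\,\nu(E)\qquad(t\to\infty,\ t\in J).
\]
Let $\nu(A)>0$. If $\nu(A')>0$, then the Ces\`aro means of $\nu(A'\cap T^{-t}A)$ have a
positive limit. So $\nu(A'\cap T^{-t}A)>0$ for infinitely many $t\in J$. We can therefore
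choose $0=t_1<t_2<\dots<t_n$ one after another so that $\nu(\bigcap_iT^{-t_i}A)>0$, and so
that the law of $(\xi_r^+(T^{t_i}x))_{i\le n}$ is within $\varepsilon/2$ of
$b(m,r)^{\otimes n}$ in total variation.

It follows that the clopen set
\[
 V=\{x:\ \xi(T^{t_1}x),\dots,\xi(T^{t_n}x)\text{ are distinct}\}
\]
has measure at least $\tau_n(m,r)-\varepsilon$. Take $x\in\bigcap_iT^{-t_i}A$ and put
$x_i=T^{t_i}x$. Then $S_\xi(\x)=\{k:T^kx\in V\}$. By unique ergodicity this set has lower
Banach density $\nu(V)$.

\emph{The case $X=X_0$.} An ergodic automorphism of a nonatomic space is conservative. Let
$W$ be one of the sets $C_k$ of Section~\ref{s:null} with $\mu(W)>0$. Apply \eqref{e:zero}
with $\lambda_N$ uniform on $\{0,\dots,N-1\}$. It shows that the visits of every orbit to
$W$ have upper Banach density zero. The function
$\sigma(x)=\min\{t\ge0:T^tx\in W\}$ is finite on an invariant conull set. Put
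\[
 \psi(s)=1+\big\lfloor r\{\sqrt2\,s^n\}\big\rfloor,\qquad\xi=\psi\circ\sigma,
\]
where $\{\cdot\}$ is the fractional part.

Let $\mu(A)>0$. By recurrence there are a point $x$ in that conull set and integers
$0\le t_1<\dots<t_n$ with $x_i=T^{t_i}x\in A$. Suppose that $\sum_ic_i(s-t_i)^n$ is
constant in $s$. Then $\sum_ic_it_i^j=0$ for $0\le j<n$, so all $c_i$ vanish by the
Vandermonde determinant. Thus every nontrivial integer combination of the polynomials
$\sqrt2(s-t_i)^n$ is nonconstant and has irrational leading coefficient.

By Weyl's theorem, the vector $(\sqrt2(s-t_i)^n)_{i\le n}$ is equidistributed modulo one,
uniformly over intervals of integers $s$. So for each $\eta>0$ there is $L$ with the
following property. In every interval of $L$ integers $s$, the values
$\psi(s-t_1),\dots,\psi(s-t_n)$ are distinct for a proportion at least
$\tau_n(\infty,r)-\eta$.

Call a block $[k_0,k_0+L)$ \emph{good} if $T^kx\notin W$ for $k_0\le k\le k_0+L+t_n$. For
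$k$ in a good block we have $\sigma(T^kx_i)=s_0-k-t_i$, where $s_0$ is the first time
after $k_0$ at which $x$ visits $W$. So $S_\xi(\x)$ contains a proportion at least
$\tau_n(\infty,r)-\eta$ of each good block. When a long interval is cut into blocks of
length $L$, the proportion of good blocks tends to one, uniformly in the position of the
interval. Hence $S_\xi(\x)$ has lower Banach density at least $\tau_n(\infty,r)$.

\emph{Arbitrary F\o lner sequences.} The lower Banach density is at most the lower density
along any F\o lner sequence. So $m\ge n$ implies $n$-sensitivity along every F\o lner
sequence. Conversely, $n$-sensitivity passes to subsequences, and every F\o lner sequence
has a tempered subsequence \cite{Lin}. Theorem~\ref{t:main} then gives $m\ge n$. \qed

\section{The role of amenability, and sharpness}\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:amen}]
For a p.m.p.\ action, apply the Hopf--Dunford--Schwartz theorem to the Markov operator
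$f\mapsto\sum_g\kappa(g)f\circ g$. By strict convexity of $L^2$, its fixed functions are
the $G$-invariant ones. So $(\lambda_N)$ is pointwise ergodic, and the first assertion
follows from Theorem~\ref{t:main}. Since $\check\lambda_N=\lambda_N$, (H2) always holds.

Suppose that $\kappa$ is Liouville. A bounded function that annihilates
$M=\{f-f*\kappa:f\in\ell^1(G)\}$ is harmonic, hence constant. By the Hahn--Banach theorem,
$\one_{\{h\}}-\one_{\{e\}}$ lies in the closure of $M$ for every $h\in G$. Since
$\|(f-f*\kappa)*\lambda_N\|_1\le2\|f\|_1/N$, (H1) follows. (This argument is classical.)
So Theorem~\ref{t:main} applies to every nonsingular action.

Suppose that $\kappa$ is not Liouville, and let $(X,\mu)$ be its Poisson boundary. We use
the following standard facts; see \cite{KV}. The action on $X$ is nonsingular and ergodic.
Being nontrivial, the boundary is nonatomic and has no equivalent invariant probability
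measure. If $(w_k)$ is the random walk and $w_\infty\in X$ is its boundary point, then
$(w_k)_*\mu(P)\to\one_P(w_\infty)$ almost surely, for every measurable $P$.

Thus $X=X_0$, and the entropy formula gives $h^*_\mu(G)=\infty$. Let $\xi$ be any finite
partition. For $g\in G$ let $a(g)$ be a colour $a$ that maximizes $g_*\mu(P_a)$. Then
\[
 \int\kappa^{*k}\{g:\xi(gx)\ne a(g)\}\,d\mu(x)
 =\E\big(1-\max_a\,(w_k)_*\mu(P_a)\big)\longrightarrow0.
\]
The same convergence holds with $\lambda_N$ in place of $\kappa^{*k}$. So along some
subsequence, $\lambda_N\{g:\xi(gx)\ne a(g)\}\to0$ for all $x$ in a conull set $A$. Hence
$\ld(S_\xi(x,y))=0$ for all $x,y\in A$. The action is not $2$-sensitive, and
\eqref{e:star} fails.

Finally, $G$ is amenable if and only if it carries a symmetric generating Liouville
measure \cite{KV,Ros}.
\end{proof}

\begin{example}[The constant is optimal even for Li's definition]\label{x:sharp}
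Fix an integer $l\ge2$. Let $X=(\Z/2\Z)^{\N}\times\Z/l\Z$ with Haar measure. Let $G_k$ be
the finite group of maps
\[
 (z,u)\mapsto(z+v,\ u+f(z)),
\]
where $v$ is supported on the first $k$ coordinates and $f$ depends only on those
coordinates. Then $(G_k)$ is a tempered F\o lner sequence in $G=\bigcup_kG_k$. Averaging
over $G_k$ sends every function of $(z_1,\dots,z_k,u)$ to a constant, so the action is
ergodic. We claim that $m=l$, and that $\Delta_n(\xi)\le\tau_n(l,r)$ for every
$\xi:X\to[r]$ and every $n\ge2$.

Choose $\xi':X\to[r]$, depending only on $u$ and the first $k_0$ coordinates of $z$, with
$\mu\{\xi\ne\xi'\}<\varepsilon$. Fix a cylinder of length $k_0$. Let $A$ be the set of
points $(z,0)$, with $z$ in this cylinder, whose orbits visit $\{\xi\ne\xi'\}$ with
density less than $\varepsilon$. Then $\mu(A)>0$.

Let $x_i=(z^i,0)$ be distinct points of $A$, let $k$ be large, and let $g$ be uniform in
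$G_k$. The values $f(z^i)$ are independent and uniform, and they are independent of $v$.
The points $z^i+v$ share their first $k_0$ coordinates. By Lemma~\ref{l:turan}, $\xi'$
separates the points $gx_i$ with probability at most $\tau_n(l,r)$. So
$\ud(S_\xi(\x))\le\tau_n(l,r)+n\varepsilon$, which proves the bound.

In particular the action is not $(l+1)$-sensitive. The same independence shows that the
partition $(z,u)\mapsto u$ is $l$-sensitive. By Theorem~\ref{t:main}, $m=l$.
\end{example}

\begin{example}[(H2) cannot be dropped from Theorem~\ref{t:main}]
Let $G$ be the group of finitely supported permutations of $\N$. Let it act on the first
coordinate of $X=\N\times[0,1]$, where $\mu$ is equivalent to the product of counting
measure and Lebesgue measure. Then $X=X_0$, so $m=\infty$.

Let $\Sigma_N$ be the symmetric group of $[2^N]$, let $s_N$ be the transposition of $1$
and $2^N+1$, and let $F_N=\Sigma_Ns_N$. This is a F\o lner sequence. It is tempered
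because $F_k^{-1}F_N=F_N$ for $k<N$. Every $g\in F_N$ sends $(1,y)$ to $(2^N+1,y)$.

Let $\xi:X\to[r]$. Among any $r+1$ points of $\{1\}\times[0,1]$ there are two, say $x$ and
$x'$, such that $S_\xi(x,x')\cap F_N=\emptyset$ for infinitely many $N$. So statement (3)
fails for $n=2$, although (4) holds.
\end{example}

\end{document}
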